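\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\con}{\mathcal{A}}
\newcommand{\gau}{\mathcal{G}}
\newcommand{\alg}{\mathfrak{B}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Howe}{\mathrm{Howe}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\twm}{\widetilde{m}}
\newenvironment{Proof}{\par\noindent{\it Proof:} }{\hspace*{\fill}$\blacksquare$\par\medskip}

\begin{document}

\title{\bf A Short Proof of the Classification of\\ $\SU n$ Gauge Orbit Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
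\maketitle

\begin{abstract}
\noindent
The orbit types of $\SU n$-gauge theory on a compact manifold of dimension
$2$, $3$ or $4$ were classified by Rudolph, Schmidt and Volobuev in terms of
cohomology classes subject to two relations. A short proof of their theorem is
given. The stabilizer of a connection is replaced by the algebra it spans,
which splits the associated vector bundle. The splittings are classified by
means of one lemma: in these dimensions, an isomorphism of determinant line
bundles lifts to the vector bundles whenever their ranks and second Chern
classes agree. No Postnikov tower, cohomology of classifying spaces or holonomy
theory is needed. The description by Howe subbundles follows as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

In a gauge theory, potentials related by a gauge transformation describe the
same physical configuration. The configuration space is therefore a quotient,
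and it is singular because some potentials are more symmetric than others.
Kondracki and Rogulski \cite{KoRo} showed that it is stratified by orbit types,
that is, by conjugacy classes of stabilizers. The lower strata are of physical
interest. In three-dimensional Chern--Simons theory, for instance, all physical
states vanish on some of them \cite{Asorey}, \cite[\S 9]{RSV}. To study such
effects one needs a list of the strata.

For gauge group $\SU n$ and dimensions $2$, $3$ and $4$, this list was found by
Rudolph, Schmidt and Volobuev \cite{RSV}. Their proof first translates orbit
types into reductions of the principal bundle to certain subgroups $\SU J$. It
then computes the homotopy groups of $\SU J$, builds the Postnikov tower of the
classifying space up to its fifth stage, finds generators of the cohomology by
a Gysin sequence, and determines the relation between them. The review
\cite{Review} follows this route, and \cite{HRS} extends it to the other
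classical groups. See also \cite[Ch.~8]{RS} and \cite[Thm.~3.7]{DR}. We know of
no other proof.

Here the theorem is proved by linear algebra in the associated vector bundle
$E$. The parallel endomorphisms of a connection give a splitting
$E\cong\bigoplus E_i\otimes\CC^{m_i}$. Two splittings with the same invariants
have to be matched by an automorphism of $E$, and the difficulty is to give it
determinant one. Our observation is that the determinants can be matched
\emph{first}. This is a problem about line bundles, and B\'ezout's identity
solves it. The resulting isomorphisms of the $\det E_i$ are then lifted to the
$E_i$, one at a time. Since special unitary groups are $2$-connected, the only
obstruction is a difference of second Chern classes. This argument replaces the
whole analysis of the classifying space.

Several ingredients are known. The description of stabilizers by matrix
algebras is standard, see \cite[\S 4]{RSV} and \cite[\S 2.1]{Kronheimer}.
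Lemma~\ref{Ldet} is a form, with prescribed determinant, of the classical fact
that unitary bundles in dimension four are classified by Chern classes.
Lemma~\ref{Lexist} adapts the construction of \cite[Lemma~5.15]{RSV} to vector
bundles. Prescribing a connection on a small cube, as in Lemma~\ref{Lrealize},
is the idea behind \cite[Ch.~II, Thm.~8.2]{KoNo}. Lemma~\ref{Lsmooth} is a
standard perturbation argument from operator algebras; Cao
\cite[Prop.~3.2]{Cao} uses essentially the same argument for stabilizers of
Higgs bundles. All of these lemmas are proved below, and no result of
\cite{RSV} is assumed.

Section~\ref{Sprel} fixes the notation and lists the textbook facts we use.
Section~\ref{Ssplit} classifies splittings, and Section~\ref{Sot} deduces the
classification of orbit types, Theorem~\ref{Tmain}. This completes the proof.
In Section~\ref{SHowe} we recover the formulation in terms of Howe subbundles,
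and in Section~\ref{Sex} we illustrate the result for $\SU 2$.

\section{Orbit Types, Symbols and Splittings}
\label{Sprel}

Let $M$ be a compact connected manifold of dimension $d$, $2\leq d\leq 4$, and
let $P$ be a smooth principal $\SU n$-bundle over $M$. The associated vector
bundle $E=P\times_{\SU n}\CC^n$ is Hermitian, and $\det E$ has a canonical unit
section $\omega$. We regard $P$ as the bundle of unitary frames
$p:\CC^n\to E_x$ of determinant $\omega(x)$. Gauge transformations are the
unitary automorphisms of $E$ of determinant $1$. Throughout, vector bundles are
Hermitian and their isomorphisms are unitary. Bundles and maps are continuous
unless more regularity is specified.

Fix an integer $k$ with $2k>d$. Let $\con^k$ be the space of connections in $P$
of Sobolev class $W^k$, and $\gau^{k+1}$ the group of gauge transformations of
class $W^{k+1}$. Functions of class $W^{k+1}$ are $C^1$, and the class is closed
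under products and under composition with smooth functions \cite{Palais}. The
stabilizer of $A\in\con^k$ is
\[
\gau_A=\{u\in\gau^{k+1}\mid\nabla_Au=0\}\,.
\]
The \emph{orbit types} are the conjugacy classes of these subgroups in
$\gau^{k+1}$. They form the set $\OT(\con^k,\gau^{k+1})$.

\paragraph{Symbols}
Let $J=(k_1,\dots,k_r|m_1,\dots,m_r)$ consist of positive integers with
$\sum k_im_i=n$. Put $g=\gcd(m_1,\dots,m_r)$ and $\twm_i=m_i/g$. Let
$\beta_g:H^1(M,\ZZ_g)\to H^2(M,\ZZ)$ be the Bockstein homomorphism. Call
\[
\alpha=1+\alpha^{(2)}+\alpha^{(4)}\,,\qquad\alpha^{(2j)}\in H^{2j}(M,\ZZ)\,,
\]
\emph{admissible for rank $q$} if $q\geq2$, or if $q=1$ and $\alpha^{(4)}=0$.
A \emph{symbol} is a triple $(J;\alpha,\xi)$, where
$\alpha=(\alpha_1,\dots,\alpha_r)$ with $\alpha_i$ admissible for rank $k_i$,
where $\xi\in H^1(M,\ZZ_g)$, and where
\begin{align}
\twm_1\alpha_1^{(2)}+\dots+\twm_r\alpha_r^{(2)}&=\beta_g(\xi)\,,\label{G1}\\
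\alpha_1^{m_1}\cdots\alpha_r^{m_r}&=c(P)\,.\label{G2}
\end{align}
Here $c(P)=c(E)$ is the total Chern class. Two symbols are \emph{equivalent} if
they differ by a permutation of the triples $(k_i,m_i,\alpha_i)$. As in
\cite{RSV}, the set of equivalence classes is denoted by $\hat\K(P)$. Our aim
is a bijection from $\OT(\con^k,\gau^{k+1})$ onto $\hat\K(P)$. It will be
constructed through the following objects.

\begin{Definition}
A \emph{splitting} $D$ of type $J$ consists of vector bundles $E_i$ of rank
$k_i$ and an isomorphism
\[
\Phi:\ \bigoplus\nolimits_{i=1}^r E_i\otimes\CC^{m_i}\longrightarrow E\,.
\]
Its \emph{algebra} $\alg_D$ consists of the endomorphisms
$\Phi\,(\bigoplus 1\otimes B_i)\,\Phi^{-1}$ of $E$ with constant matrices
$B_i\in\Mat_{m_i}(\CC)$.
\end{Definition}

\paragraph{Standard Facts}
Besides elementary properties of Chern classes, we use the following.
\begin{itemize}
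\item[(F1)] A unital $\ast$-algebra of complex matrices is $\ast$-isomorphic to
a sum $\bigoplus\Mat_{m_i}(\CC)$. A $\ast$-isomorphism between two such sums
permutes the summands and conjugates each by a unitary matrix
\cite[\S I.11]{Takesaki}.

\item[(F2)] Line bundles are classified by $c_1\in H^2(M,\ZZ)$, and principal
$\ZZ_g$-bundles $R$ by a class $\xi\in H^1(M,\ZZ_g)$ \cite[Ch.~I]{Hirzebruch}.
One has $c_1(R\times_{\ZZ_g}\CC)=\beta_g(\xi)$. Indeed, if the transition
functions are $\exp(2\pi\mathrm{i}\,\nu_{ab}/g)$ with integers $\nu_{ab}$, both
sides are represented by the \v{C}ech cocycle $\delta\nu/g$. This fixes the sign
convention for $\xi$.

\item[(F3)] Triangulate $M$. A fibre bundle with $2$-connected fibre $Y$ and
connected structure group has a section $\phi$ over the $3$-skeleton. Its
restrictions to the boundaries of the $4$-simplices define a cocycle $o(\phi)$
with values in $\pi_3(Y)$. The class of $o(\phi)$ does not depend on $\phi$,
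and it vanishes iff there is a global section. For the bundle of orthonormal
$(q-1)$-frames in a vector bundle $V$ of rank $q\geq2$, one has
$\pi_3(Y)\cong\ZZ$ and this class is $c_2(V)$
\cite[\S\S 29--35, 41]{Steenrod}.

\item[(F4)] Every vector bundle over $M$ is isomorphic to a smooth one. A
smooth fibre bundle with a continuous section has a smooth section
\cite[Ch.~I]{Hirzebruch}, \cite[\S 6.7]{Steenrod}.
\end{itemize}

\paragraph{Programme}
The proof has four steps.
\begin{description}
\item[Step 1] Construct a splitting for every symbol.
\item[Step 2] Classify the algebras $\alg_D$ up to continuous gauge
transformations.
\item[Step 3] Identify these algebras with the linear spans of stabilizers.
\item[Step 4] Replace continuous gauge transformations by Sobolev ones.
\end{description}

\section{Classification of Splittings}
\label{Ssplit}

\subsection{Bundles with Prescribed Determinant}

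\begin{Lemma}\label{Ldet}
{\rm (a)} Every class $\alpha$ admissible for rank $q$ is the total Chern class
of a vector bundle of rank $q$.

\noindent
{\rm (b)} Let $V,V'$ be vector bundles of rank $q$ with $c_2(V)=c_2(V')$. Then
every isomorphism $f:\det V\to\det V'$ is the determinant of an isomorphism
$V\to V'$.
\end{Lemma}
\begin{Proof}
For $q=1$, (a) is (F2) and (b) is trivial. Let $q\geq2$.

(a) Choose a line bundle $N$ with $c_1(N)=\alpha^{(2)}$. Collapse the
$3$-skeleton of $M$, and map each $4$-simplex to $\mathrm{S}^4$ with the degree
given by a cocycle representing $\alpha^{(4)}$. The $\SU2$-bundle over
$\mathrm{S}^4$ with $c_2=1$ pulls back to a bundle $W$ of rank $2$ with
$c(W)=1+\alpha^{(4)}$. Thus $c(N\oplus W)=\alpha$. Since $N\oplus W$ has real
rank $6>d$, it has a unit section. The orthogonal complement has rank $2$ and
Chern class $\alpha$. Add $q-2$ trivial line bundles.

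(b) We need a section of the bundle of unitary maps $V_x\to V'_x$ with
determinant $f_x$. In local unitary trivializations of $V$ and $V'$ in which
$f=1$, its fibre is $\SU q$, which is $2$-connected. Its structure group
$\{(C,C')\in\U q\times\U q\mid\det C=\det C'\}$ is connected. By (F3), there is
a section $F$ over the $3$-skeleton. Choose also an orthonormal $(q-1)$-frame
$\phi$ of $V$ over the $3$-skeleton. Then $F\phi$ is such a frame of $V'$.

Over a $4$-simplex, trivialize $V$ and $V'$ as above. An orthonormal
$(q-1)$-frame in $\CC^q$ is completed to a matrix in $\SU q$ by a unique last
column. Hence $F$, $\phi$ and $F\phi$ become maps from the boundary of the
simplex to $\SU q$, and the third is the pointwise product of the first two.
The pointwise product induces the addition in $\pi_3(\SU q)$, so
\[
o(F\phi)=o(F)+o(\phi)\,.
\]
Therefore $o(F)$ represents $c_2(V')-c_2(V)=0$, and (F3) gives a global section.
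\end{Proof}

\subsection{The Symbol of a Splitting}

Let $D=(E_1,\dots,E_r;\Phi)$ be a splitting of type $J$. Put
\begin{equation}\label{GL}
L=\bigotimes\nolimits_i(\det E_i)^{\twm_i}\,,\qquad\text{so that}\qquad
\det\Big(\bigoplus\nolimits_i E_i\otimes\CC^{m_i}\Big)=L^g\,.
\end{equation}
Then $\tau=(\det\Phi)^{-1}\omega$ is a unit section of $L^g$. Its roots
\[
R=\{l\in L\mid l^{\otimes g}=\tau\}
\]
form a principal $\ZZ_g$-bundle, and $L=R\times_{\ZZ_g}\CC$. Let $\xi$ be the
class of $R$, and let $\alpha_i=c(E_i)$. Relation \eqref{G1} holds because both
sides equal $c_1(L)$, and \eqref{G2} is the Whitney sum formula. We call
$(J;\alpha,\xi)$ the \emph{symbol of $D$}.

Multiplying $\tau$ by a constant phase does not change $\xi$, since
multiplication by a $g$-th root of that phase identifies the bundles of roots.
Reordering the summands of $D$ changes $\tau$ at most by a sign. It therefore
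permutes the triples $(k_i,m_i,\alpha_i)$ and preserves $\xi$ and $\alg_D$.

\begin{Lemma}\label{Lexist}
Every symbol is the symbol of a smooth splitting.
\end{Lemma}
\begin{Proof}
Let $(J;\alpha,\xi)$ be given. By Lemma~\ref{Ldet}(a), choose $E_i$ of rank
$k_i$ with $c(E_i)=\alpha_i$, and define $L$ by \eqref{GL}. Let $R$ be a
$\ZZ_g$-bundle of class $\xi$. By \eqref{G1} and (F2),
$L\cong R\times_{\ZZ_g}\CC$. Hence $L^g$ has a unit section $\tau$ whose bundle
of roots is $R$. By \eqref{G2}, $\bigoplus E_i\otimes\CC^{m_i}$ and $E$ have the
same second Chern class. Lemma~\ref{Ldet}(b) lifts the isomorphism
$L^g\to\det E$, $\tau\mapsto\omega$, to the required $\Phi$. By (F4), each
choice can be made smooth.
\end{Proof}

\begin{Lemma}\label{Lconj}
Two splittings $D,D'$ have equivalent symbols iff
$u\,\alg_D\,u^{-1}=\alg_{D'}$ for some continuous gauge transformation $u$.
\end{Lemma}
\begin{Proof}
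Suppose that the symbols are equivalent. After reordering, they are equal.
Since $\xi=\xi'$, there is an isomorphism $\lambda:L\to L'$ with
$\lambda^g\tau=\tau'$. Since $c_1(E_i)=c_1(E_i')$, there are isomorphisms
$f_i:\det E_i\to\det E_i'$. Then
\[
\lambda=z\cdot\bigotimes\nolimits_i f_i^{\twm_i}
\]
for some function $z:M\to\U1$. Choose integers $l_i$ with $\sum l_i\twm_i=1$,
and replace $f_i$ by $z^{l_i}f_i$. Now $\lambda=\bigotimes f_i^{\twm_i}$. By
Lemma~\ref{Ldet}(b), there are isomorphisms $F_i:E_i\to E_i'$ with
$\det F_i=f_i$. The map $\bigoplus F_i\otimes1$ has determinant $\lambda^g$, so
\[
u=\Phi'\Big(\bigoplus\nolimits_i F_i\otimes1\Big)\Phi^{-1}
\]
preserves $\omega$. Thus $u$ is a gauge transformation, and it conjugates
$\alg_D$ onto $\alg_{D'}$.

Conversely, let $u\,\alg_D\,u^{-1}=\alg_{D'}$. By (F1), after reordering we have
$r=r'$ and $m_i=m_i'$, and conjugation by $u$ acts as
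$B_i\mapsto w_iB_iw_i^{-1}$ with constant $w_i\in\U m_i$. Put
$\Psi=\Phi'^{-1}u\,\Phi$. The map $\Psi\,(\bigoplus1\otimes w_i^{-1})$ commutes
with all $\bigoplus1\otimes B_i$. Consequently,
\[
\Psi=\bigoplus\nolimits_i F_i\otimes w_i
\]
with isomorphisms $F_i:E_i\to E_i'$. This gives $k_i=k_i'$ and
$\alpha_i=\alpha_i'$. Moreover, $\det\Psi$ takes $\tau$ to $\tau'$, and up to a
constant phase it is the $g$-th power of
$\bigotimes(\det F_i)^{\twm_i}:L\to L'$. Hence $\xi=\xi'$.
\end{Proof}

Steps 1 and 2 are now complete.

\section{Correspondence between Orbit Types and Splittings}
\label{Sot}

For $A\in\con^k$, let $\alg_A$ be the space of endomorphisms $s$ of $E$ of
class $W^{k+1}$ with $\nabla_As=0$. By the Leibniz rule, it is a unital
$\ast$-algebra. For $s\in\alg_A$ we have $\mathrm{d}\Tr s=\Tr\nabla_As=0$, so
$\Tr s$ is constant. Applying this to the powers of $s$ shows that $\det s$ is
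constant. Applying it to $s^\ast s$ shows that $s$ is determined by its value
at any one point.

\begin{Lemma}\label{Lstab}
{\rm (a)} $\gau_A=\alg_A\cap\gau^{k+1}$, and $\alg_A$ is the linear span of
$\gau_A$.

\noindent
{\rm (b)} $\alg_A=\alg_D$ for some splitting $D$.
\end{Lemma}
\begin{Proof}
Evaluation at a point identifies $\alg_A$ with a unital $\ast$-algebra of
matrices. By (F1), $\alg_A\cong\bigoplus\Mat_{m_i}(\CC)$.

(a) The first assertion holds by definition. The algebra $\alg_A$ is spanned by
its unitary elements. Each of these has constant determinant, so it is a
constant multiple of an element of $\gau_A$.

(b) Let $e^i_{ab}\in\alg_A$, $1\leq a,b\leq m_i$, be the matrix units:
\begin{equation}\label{Gunits}
e^i_{ab}\,e^j_{a'b'}=\delta_{ij}\delta_{ba'}\,e^i_{ab'}\,,\qquad
(e^i_{ab})^\ast=e^i_{ba}\,,\qquad\sum\nolimits_{i,a}e^i_{aa}=1\,.
\end{equation}
The projection $e^i_{11}$ has constant positive rank $k_i$, so its image is a
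subbundle $E_i$ of $E$. With $\epsilon_a$ the standard basis of $\CC^{m_i}$,
put $\Phi(y\otimes\epsilon_a)=e^i_{a1}y$ for $y\in E_i$. By \eqref{Gunits},
$\Phi$ is unitary and onto, and $\Phi^{-1}e^i_{ab}\Phi$ are the standard matrix
units acting on the factor $\CC^{m_i}$.
\end{Proof}

For the converse, identify $\CC^n=\bigoplus\CC^{k_i}\otimes\CC^{m_i}$ and
consider the algebras
\[
\Mat_J=\bigoplus\nolimits_i\Mat_{k_i}(\CC)\otimes1\,,\qquad
\alg_J=\bigoplus\nolimits_i1\otimes\Mat_{m_i}(\CC)\,.
\]
Each is the commutant of the other. Let $\SU J=\Mat_J\cap\SU n$. Its Lie
algebra $\su J$ and the unit matrix together span $\Mat_J$ over $\CC$. Hence
\begin{equation}\label{Gcomm}
\text{the commutant of $\su J$ in $\Mat_n(\CC)$ is $\alg_J$.}
\end{equation}
Given a splitting $D$ of type $J$, let $Q_D$ be the set of frames in $P$ of the
form $\Phi\circ(\bigoplus p_i\otimes1)$, with $p_i$ a unitary frame of $E_i$.
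This is a reduction of $P$ to $\SU J$. Local sections are obtained by
multiplying local frames of the $E_i$ by a common phase. The elements of
$\alg_D$ are the endomorphisms given by one and the same matrix from $\alg_J$
in all frames of $Q_D$.

\begin{Lemma}\label{Lrealize}
For every smooth splitting $D$ there is a smooth connection $A$ with
$\alg_A=\alg_D$.
\end{Lemma}
\begin{Proof}
Let $X_1,\dots,X_N$ be a basis of $\su J$. Take a coordinate cube $U$ whose
closure lies in a chart over which $Q_D$ has a smooth section. By a partition
of unity, $Q_D$ has a smooth connection whose potential on $U$ is
\[
\sum\nolimits_{j=1}^N(x^1)^j\,X_j\ \mathrm{d}x^2\,.
\]
Let $A$ be its extension to $P$. Since $\alg_J$ commutes with $\su J$, we have
$\alg_D\subseteq\alg_A$. Conversely, let $s\in\alg_A$. On $U$, the equation
$\nabla_As=0$ reads
\[
\partial_\mu s=0\quad(\mu\neq2)\,,\qquad
\partial_2s+\sum\nolimits_{j=1}^N(x^1)^j\,[X_j,s]=0\,.
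\]
By the first set of equations, $s$ depends on $x^2$ only. Comparing powers of
$x^1$ in the last one gives $\partial_2s=0$ and $[X_j,s]=0$ for all $j$. By
\eqref{Gcomm}, $s$ agrees on $U$ with an element of $\alg_D$. Both lie in
$\alg_A$, so they agree everywhere.
\end{Proof}

This settles Step 3. The next lemma is Step 4.

\begin{Lemma}\label{Lsmooth}
Let $A,A'\in\con^k$, and let $u$ be a continuous gauge transformation with
$u\,\alg_A\,u^{-1}\subseteq\alg_{A'}$. Then there is $v\in\gau^{k+1}$ with
$vsv^{-1}=usu^{-1}$ for all $s\in\alg_A$.
\end{Lemma}
\begin{Proof}
Write $s'=usu^{-1}$. For an endomorphism $h$ of $E$, put
\[
T(h)=\sum\nolimits_{i,a}(e^i_{a1})'\,h\,e^i_{1a}\,,
\]
where $e^i_{ab}$ are the matrix units of $\alg_A$. By \eqref{Gunits}, $T(u)=u$
and $s'\,T(h)=T(h)\,s$ for all $s\in\alg_A$. Take $h$ smooth and uniformly
close to $u$. Then $t=T(h)$ is of class $W^{k+1}$ and uniformly close to $u$,
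hence invertible. Since $s\mapsto s'$ preserves adjoints, $t^\ast t$ commutes
with $\alg_A$. Therefore $w=t\,(t^\ast t)^{-1/2}$ is unitary and satisfies
$s'w=ws$. It is again of class $W^{k+1}$ and uniformly close to $u$, so
$\det w$ is close to $1$. Put $v=(\det w)^{-1/n}\,w$, using the principal
branch of the root.
\end{Proof}

\begin{Theorem}[Rudolph, Schmidt, Volobuev]\label{Tmain}
Let $P$ be a principal $\SU n$-bundle over a compact connected manifold of
dimension $d$, $2\leq d\leq4$, and let $2k>d$. Assign to $A\in\con^k$ the
symbol of a splitting $D$ with $\alg_D=\alg_A$. This induces a bijection from
$\OT(\con^k,\gau^{k+1})$ onto $\hat\K(P)$.
\end{Theorem}
\begin{Proof}
Such a splitting exists by Lemma~\ref{Lstab}(b). By Lemma~\ref{Lstab}(a),
$\gau_A$ and $\gau_{A'}$ are conjugate in $\gau^{k+1}$ iff $\alg_A$ and
$\alg_{A'}$ are conjugate under $\gau^{k+1}$. By Lemma~\ref{Lsmooth}, this
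holds iff they are conjugate under a continuous gauge transformation. By
Lemma~\ref{Lconj}, that holds iff the symbols are equivalent. So the map is
well defined and injective. It is surjective by Lemmas~\ref{Lexist} and
\ref{Lrealize}.
\end{Proof}

\noindent{\it Remarks:}

\noindent
1. In \cite{RSV} it is assumed that $M$ is orientable and that $2k>d+2$.
Neither assumption was needed here.

\noindent
2. The bound $d\geq2$ is used only in Lemma~\ref{Lrealize}.
Section~\ref{Ssplit} applies to any manifold of dimension at most $4$, compact
or not.

\section{The Howe Subbundles}
\label{SHowe}

In \cite{RSV}, the classification is stated through bundle reductions. We now
derive that form of it.

Write $\Cen$ for the centralizer in $\SU n$. A \emph{Howe subgroup} is the
centralizer of a subset, and a \emph{Howe subbundle} is a reduction $Q$ of $P$
to a Howe subgroup. It is \emph{holonomy-induced} if
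$Q=\tilde Q\cdot\Cen(\Cen(\tilde H))$ for some connected reduction
$\tilde Q\subseteq Q$ with structure group $\tilde H$. The set $\Howe_\ast(P)$
consists of the holonomy-induced Howe subbundles, modulo continuous gauge
transformations and the right action of $\SU n$.

\begin{Corollary}\label{CHowe}
Every Howe subbundle of $P$ is holonomy-induced, and $D\mapsto Q_D$ induces a
bijection from $\hat\K(P)$ onto $\Howe_\ast(P)$. Under the resulting bijection
from $\OT(\con^k,\gau^{k+1})$ onto $\Howe_\ast(P)$, inclusion of stabilizers
corresponds to reverse inclusion of subbundles, both up to equivalence.
\end{Corollary}
\begin{Proof}
The commutant of a subset of $\SU n$ is a unital $\ast$-algebra. The
construction of Lemma~\ref{Lstab}(b), carried out over a point, shows that it
is conjugate to some $\Mat_J$. So every Howe subgroup is conjugate to some
$\SU J$. Conversely, $\SU J$ is the centralizer of $\alg_J\cap\SU n$, since
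this set spans $\alg_J$. A reduction $Q$ to $\SU J$ equals $Q_D$ for the
splitting with $E_i=Q\times_{\SU J}\CC^{k_i}$. Thus the Howe subbundles are
precisely the translates $Q_D\cdot\gamma$ with $\gamma\in\SU n$.

The structure group $\tilde H$ of a connected component of $Q_D$ is open in
$\SU J$. By \eqref{Gcomm}, $\Cen(\tilde H)=\alg_J\cap\SU n$, so
$\Cen(\Cen(\tilde H))=\SU J$. Hence $Q_D$ and its translates are
holonomy-induced.

For a Howe subbundle $Q$, let $\alg(Q)$ consist of the endomorphisms $s$ for
which $p^{-1}sp$ does not depend on $p\in Q$. Then
$\alg(Q_D\cdot\gamma)=\alg_D$, and $\alg(uQ)=u\,\alg(Q)\,u^{-1}$ for gauge
transformations $u$. Since $\SU J$ is the centralizer of $\alg_J$, for any
$p_0\in Q$ we have
\begin{equation}\label{GQ}
Q=\{p\in P\mid p^{-1}sp=p_0^{-1}sp_0\text{ for all }s\in\alg(Q)\}\,.
\end{equation}
Given a second Howe subbundle $Q'$, choose $\gamma$ with
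$p_0\in Q'\cdot\gamma$. By \eqref{GQ}, $\alg(Q')\subseteq\alg(Q)$ iff
$Q\subseteq Q'\cdot\gamma$, and likewise for equality. So $\Howe_\ast(P)$ is
the set of algebras $\alg_D$ modulo continuous gauge transformations. By
Lemmas~\ref{Lexist} and \ref{Lconj}, this set is in bijection with $\hat\K(P)$.
The statement on inclusions follows from Lemmas~\ref{Lstab}(a) and
\ref{Lsmooth}.
\end{Proof}

\noindent{\it Remarks:}

\noindent
1. These are the bijections of \cite[Thms.~3.3, 7.2]{RSV} for $\SU n$. There, a
stabilizer is sent to the subbundle \eqref{GQ}, and $\alpha_i$ is the Chern
class of the associated $\U k_i$-bundle. The class $\xi$ is that of the
$\ZZ_g$-bundle associated through
$\bigoplus C_i\otimes1\mapsto\prod(\det C_i)^{\twm_i}$. This bundle is our $R$,
because a frame in $Q_D$ determines the root $\bigotimes(\det p_i)^{\twm_i}$ of
$\tau$.

\noindent
2. A principal $\SU J$-bundle amounts to a tuple $(E_1,\dots,E_r;\tau)$ with
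$\tau$ a unit section of $L^g$. The proofs of Lemmas~\ref{Lexist} and
\ref{Lconj} show that such tuples are classified by the solutions
$(\alpha,\xi)$ of \eqref{G1}, and that \eqref{G2} singles out the reductions of
$P$. This gives \cite[Thms.~5.14, 5.17]{RSV} as well.

\section{Example: Gauge Group $\SU 2$}
\label{Sex}

Let $n=2$, and let $M$ be closed and orientable. There are three types of
splitting; compare \cite[\S 8]{RSV}.

\paragraph{\boldmath$J=(2|1)$}
Here $E_1=E$. There is exactly one symbol, and the stabilizer is the center.

\paragraph{\boldmath$J=(1,1|1,1)$}
Here $E\cong E_1\oplus E_1^{-1}$ and the stabilizer is $\U1$. The orbit types
correspond to the solutions $\eta=c_1(E_1)$ of $-\eta^2=c_2(P)$, up to sign.

\paragraph{\boldmath$J=(1|2)$}
Here $E\cong L\oplus L$ and the stabilizer is $\SU2$. Relation \eqref{G1} gives
$c_1(L)=\beta_2(\xi)$. As $H^4(M,\ZZ)$ is torsion-free, \eqref{G2} becomes
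$c_2(P)=0$. If this holds, there is one orbit type for each
$\xi\in H^1(M,\ZZ_2)$.

\medskip
The last case shows the role of the determinant. For the trivial bundle over
the $4$-torus there are $16$ such types, and $L$ is trivial for all of them.
The $16$ stabilizers are therefore conjugate under unitary automorphisms of
$E$, but no two of them are conjugate under one of determinant $1$.

\section{Summary}

The stabilizer of an $\SU n$-connection spans the algebra of a splitting
$E\cong\bigoplus E_i\otimes\CC^{m_i}$, and the algebra of every smooth
splitting arises in this way. The conjugacy class of the stabilizer is
determined by the ranks, multiplicities and Chern classes of the $E_i$,
together with the class $\xi$ of the bundle of $g$-th roots of the volume form.
These data are subject only to \eqref{G1}, which computes $c_1(L)$ in two ways,
and to \eqref{G2}, which is the Whitney sum formula. Both the existence and the
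uniqueness of a splitting with given data come from Lemma~\ref{Ldet}, the one
point at which the bound $d\leq4$ is essential.

\begin{thebibliography}{99}

\bibitem{Asorey}
M.~Asorey, F.~Falceto, J.L.~L\'opez, G.~Luz\'on: Nodes, monopoles and
confinement in $2+1$-dimensional gauge theories. Phys.\ Lett.\ B {\bf 349}
(1995) 125--130.

\bibitem{Cao}
S.~Cao: Stratification of the universal moduli space of
$\mathrm{SL}_r(\CC)$-Higgs bundles. arXiv:2610.00378.

\bibitem{DR}
T.~Diez, G.~Rudolph: Singular symplectic cotangent bundle reduction of gauge
field theory. arXiv:1812.04707.

\bibitem{HRS}
A.~Hertsch, G.~Rudolph, M.~Schmidt: Gauge orbit types for theories with
classical compact gauge group. arXiv:0812.0228.

\bibitem{Hirzebruch}
F.~Hirzebruch: {\it Topological Methods in Algebraic Geometry.} 3rd ed.,
Springer, 1966.

\bibitem{KoNo}
S.~Kobayashi, K.~Nomizu: {\it Foundations of Differential Geometry, Vol.~I.}
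Interscience, 1963.

\bibitem{KoRo}
W.~Kondracki, J.~Rogulski: On the stratification of the orbit space for the
action of automorphisms on connections. Dissertationes Math.\ {\bf 250} (1986).

\bibitem{Kronheimer}
P.B.~Kronheimer: Four-manifold invariants from higher-rank bundles.
J.\ Differential Geom.\ {\bf 70} (2005) 59--112; arXiv:math/0407518.

\bibitem{Palais}
R.S.~Palais: {\it Foundations of Global Non-Linear Analysis.} Benjamin, 1968.

\bibitem{RS}
G.~Rudolph, M.~Schmidt: {\it Differential Geometry and Mathematical Physics,
Part II.} Springer, 2017.

\bibitem{RSV}
G.~Rudolph, M.~Schmidt, I.P.~Volobuev: Classification of gauge orbit types for
$\SU n$-gauge theories. Math.\ Phys.\ Anal.\ Geom.\ {\bf 5} (2002) 201--241;
arXiv:math-ph/0003044. Statements are numbered as in the preprint.

\bibitem{Review}
G.~Rudolph, M.~Schmidt, I.P.~Volobuev: On the gauge orbit space stratification:
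a review. J.\ Phys.\ A {\bf 35} (2002) R1--R50; arXiv:hep-th/0203027.

\bibitem{Steenrod}
N.~Steenrod: {\it The Topology of Fibre Bundles.} Princeton University Press,
1951.

\bibitem{Takesaki}
M.~Takesaki: {\it Theory of Operator Algebras I.} Springer, 1979.

\end{thebibliography}

\end{document}
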